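\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\mathbf{n}}}

\begin{document}

\title[An indefinite equation with a nonlinear boundary condition]{Bifurcation from zero and from infinity for an indefinite equation with a nonlinear boundary condition: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an indefinite superlinear elliptic equation under an indefinite sublinear boundary condition, both depending on a parameter $\lambda$. By an analysis of the Nehari manifold, Ramos Quoirin and Umezu proved that non-negative solutions bifurcate from zero and from infinity at $\lambda=0$, and found their asymptotic profiles. We give a short proof of this theorem, on the same intervals of $\lambda$. Each solution comes from minimizing a coercive, weakly lower semicontinuous functional over a weakly closed set. An explicit barrier shows moreover that the solutions and their profiles are positive up to the boundary.
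\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Throughout this article $\Om\subset\R^N$, $N\ge2$, is a bounded domain of class $\mathcal C^2$ with outward unit normal $\mathbf n$. We study the non-negative solutions of
$$
\begin{cases}
-\Delta u=\lambda\left(m(x)u+a(x)|u|^{p-2}u\right)&\text{in }\Om,\\
\dn{u}=\lambda b(x)|u|^{q-2}u&\text{on }\pO,
\end{cases}\leqno{(P_\lambda)}
$$
under the following assumptions:
\begin{itemize}
\item $\lambda\in\R$ and $1<q<2<p$, with $p<\frac{2N}{N-2}$ when $N>2$;
\item $m,a\in L^\infty(\Om)$ and $b\in L^\infty(\pO)$, all of which may change sign.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of Ramos Quoirin and Umezu \cite[Theorem 1.3]{RQU}, which describes two families of solutions as $\lambda\to0^+$. In population dynamics, $u$ is a stationary density, $1/\lambda$ is the diffusion rate, and $b$ governs the flux across the border of the habitat.

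Solutions are understood in the weak sense. They are the critical points in $H^1(\Om)$ of the $\mathcal C^1$ functional
$$I_\lambda(u)=\frac12E_\lambda(u)-\frac\lambda pA(u)-\frac\lambda qB(u),$$
where
$$E_\lambda(u)=\int_\Om\left(|\nabla u|^2-\lambda mu^2\right),\qquad A(u)=\int_\Om a|u|^p,\qquad B(u)=\int_{\pO}b|u|^q.$$

The problem combines the indefinite superlinear term studied by Alama and Tarantello \cite{AT} and by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} with a concave--convex structure as in Ambrosetti, Brezis and Cerami \cite{ABC}. The proof in \cite{RQU} follows the Nehari manifold method of Brown and Zhang \cite{BZ}. It splits the manifold into three parts, draws on coercivity results from \cite{RQU0}, and proves the strong convergence of minimizing sequences in two of these parts. Boundary zeros are then studied by means of auxiliary mixed problems and a comparison principle. The method has since been put in abstract form. Il'yasov \cite{Il} characterized the parameter ranges in which it applies. Figueiredo, Ramos Quoirin and Silva \cite{FRS} minimize over the part of the Nehari set lying in an open cone, and Pereira, Ramos Quoirin, Santos J\'unior and Silva \cite{PRSS} identify such infima with mountain pass levels.

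We use the following notation:
\begin{itemize}
\item $\|\cdot\|$ is the norm of $H^1(\Om)$, and $f^+=\max\{f,0\}$.
\item $A_0^+=\{u\in H^1(\Om);\,A(u)\ge0\}$ and $B_0^+=\{u\in H^1(\Om);\,B(u)\ge0\}$.
\item $\inf\emptyset=\infty$, and $\theta\in(0,1)$ is an arbitrary H\"older exponent.
\item A solution is \emph{positive} if it is continuous and strictly positive on $\oO$.
\end{itemize}
The thresholds for $\lambda$ are those of \cite{RQU}. Put
$$\sigma=\frac{p-2}{p-q},\qquad\tau=\frac{2-q}{p-q},\qquad C_{pq}=\frac{q\sigma}2\left(\frac{p\tau}2\right)^{\tau/\sigma},$$
so that $\sigma+\tau=1$ and $q\sigma+p\tau=2$. On $A_0^+\cap B_0^+$ define the $2$-homogeneous functional
\begin{equation}\label{S}
S(u)=\int_\Om mu^2+C_{pq}^{-\sigma}B(u)^\sigma A(u)^\tau
=\int_\Om mu^2+\left(\frac{2B(u)}{q\sigma}\right)^{\sigma}\left(\frac{2A(u)}{p\tau}\right)^{\tau},
\end{equation}
and let
\begin{align*}
\lambda_a&=\inf\Big\{\int_\Om|\nabla u|^2;\ u\in A_0^+,\ \int_\Om mu^2=1\Big\},\\
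\lambda_b&=\inf\Big\{\int_\Om|\nabla u|^2;\ u\in B_0^+,\ \int_\Om mu^2=1\Big\},\\
\lambda_s=\lambda_s(m,a,b)&=\inf\Big\{\int_\Om|\nabla u|^2;\ u\in A_0^+\cap B_0^+,\ S(u)=1\Big\}.
\end{align*}

Here is the main theorem, in a somewhat stronger form than the original.

\begin{thm}\label{t1}\strut
\begin{enumerate}
\item Let $\int_{\pO}b<0$. Then $\lambda_b,\lambda_s>0$. If also $b^+\not\equiv0$, then for $0<\lambda<\min\{\lambda_b,\lambda_s\}$ there is a positive solution $u_{0,\lambda}$ of $(P_\lambda)$, and $u_{0,\lambda}\to0$ in $\mathcal C^\theta(\oO)$ as $\lambda\to0^+$. Every sequence $\lambda_n\to0^+$ has a subsequence along which $\lambda_n^{-\frac1{2-q}}u_{0,\lambda_n}$ converges in $H^1(\Om)\cap\mathcal C^\theta(\oO)$ to a positive solution $w_0$ of
\begin{equation}\label{w0}
-\Delta w=0\ \text{ in }\Om,\qquad\dn{w}=b(x)w^{q-1}\ \text{ on }\pO.
\end{equation}
\item Let $\int_\Om a<0$. Then $\lambda_a,\lambda_s>0$. If also $a^+\not\equiv0$, then for $0<\lambda<\min\{\lambda_a,\lambda_s\}$ there is a positive solution $u_{2,\lambda}$ of $(P_\lambda)$, and $\min_{\oO}u_{2,\lambda}\to\infty$ as $\lambda\to0^+$. Every sequence $\lambda_n\to0^+$ has a subsequence along which $\lambda_n^{\frac1{p-2}}u_{2,\lambda_n}$ converges in $H^1(\Om)\cap\mathcal C^\theta(\oO)$ to a positive solution $w_\infty$ of
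\begin{equation}\label{winf}
-\Delta w=a(x)w^{p-1}\ \text{ in }\Om,\qquad\dn{w}=0\ \text{ on }\pO.
\end{equation}
Moreover $w_\infty\in W^{2,r}(\Om)$ for every $r<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{RQU} the set $\{x\in\pO;\,w_0(x)=0\}$ is shown to have empty relative interior, and to lie in $\{b\le0\}$ when $b$ is continuous. Whether it is empty is left open there; see \cite[Remark 1.7]{RQU}. Proposition \ref{pos} below shows that it is, and that every nontrivial non-negative solution of $(P_\lambda)$ is positive as well.
\end{rem}

The proof rests on the splitting $I_\lambda=F_\lambda+G_\lambda$, where
$$F_\lambda(u)=\frac\sigma2E_\lambda(u)-\frac\lambda qB(u),\qquad G_\lambda(u)=\frac\tau2E_\lambda(u)-\frac\lambda pA(u).$$
If $0<\lambda<\lambda_s$ and $E_\lambda(u)>0$, then at least one of $F_\lambda(u)$ and $G_\lambda(u)$ is positive, as one sees by taking a geometric mean. The two solutions then come from the problems
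$$\min_{B(u)\ge0}\ \max\{F_\lambda(u),I_\lambda(u)\}\qquad\text{and}\qquad\min_{A(v)=1}\ \sup_{t>0}I_\lambda(tv).$$
Both functionals are suprema of weakly lower semicontinuous ones, and both are coercive on the given sets. So the direct method applies, and minimizing sequences need no further study. One barrier replaces the mixed problems and the comparison principle.

Several ingredients are borrowed. The thresholds and the rescalings come from \cite{RQU}. Truncating a concave--convex functional to isolate its negative levels is an idea of Garc\'ia Azorero and Peral \cite{GP}, who use a cut-off in the norm. We are not aware of an earlier use of the truncation $\max\{F_\lambda,I_\lambda\}$, which works on the whole interval in Theorem \ref{t1}(1). The second minimization is a form of the classical fibering reduction \cite{DP,SW}, used on cones in \cite{FRS,PRSS}. The barrier is a variant of Hopf's.

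As a by-product we recover the other variational result of \cite{RQU}, namely its Theorem 1.5. Let
$$\varphi(t)=t^{2-q}\int_\Om m+t^{p-q}\int_\Om a+\int_{\pO}b,\qquad
\lambda_1(m)=\inf\Big\{\int_\Om|\nabla u|^2;\ \int_\Om mu^2=1\Big\}.$$

\begin{thm}\label{t2}
Assume $\int_\Om m>0>\int_\Om a$ and
\begin{equation}\label{K1}
-C_{pq}\Big(\int_\Om m\Big)^{1/\sigma}\Big(-\int_\Om a\Big)^{-\tau/\sigma}<\int_{\pO}b<0.
\end{equation}
Then $\varphi$ has exactly two positive zeros $c_1<c_2$, and:
\begin{enumerate}
\item for $0<\lambda<\min\{\lambda_a,\lambda_b\}$ there is a positive solution $u_{1,\lambda}$ of $(P_\lambda)$, and $u_{1,\lambda}\to c_2$ in $\mathcal C^\theta(\oO)$ as $\lambda\to0^+$;
\item for $0<-\lambda<\min\{\lambda_1(-m),\lambda_s(-m,-a,-b)\}$ there are two positive solutions $v_{1,\lambda}\ne v_{2,\lambda}$ of $(P_\lambda)$, and $v_{j,\lambda}\to c_j$ in $\mathcal C^\theta(\oO)$ as $\lambda\to0^-$.
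\end{enumerate}
\end{thm}

The results of \cite{RQU} on stability, smooth solution curves and nonexistence rest on other arguments, and we do not revisit them.

Section \ref{sec2} contains two inequalities and the linear theory that we quote. The solutions $u_{0,\lambda}$ and $u_{2,\lambda}$ are constructed in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} treats compactness and positivity and proves Theorem \ref{t1}. Its last subsection, on which nothing else depends, proves Theorem \ref{t2}.

\section{Preliminaries}\label{sec2}

The letters $c,C$ denote positive constants which may change from line to line. When $\lambda$ varies in an interval $(0,\mu]$, they may depend on $\mu$ but not on $\lambda$.

By the compact Sobolev and trace embeddings, $A$, $B$ and $S$ are weakly sequentially continuous, and $E_\lambda$, $F_\lambda$ and $I_\lambda$ are weakly lower semicontinuous. None of them changes when $u$ is replaced by $|u|$. If $b^+\not\equiv0$, then approximating the characteristic function of $\{b>0\}$ in $L^q(\pO)$ gives $z\in H^1(\Om)$ with $B(z)>0$. Likewise $A$ takes positive values if $a^+\not\equiv0$.

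We need one compactness fact. Since $\|u\|^2\le E_\mu(u)+C\int_\Om u^2$ for any fixed $\mu$,
\begin{equation}\label{wk}
\parbox{0.82\textwidth}{if $\|u_n\|=1$ and $\limsup E_\mu(u_n)\le0$, then a subsequence of $(u_n)$ converges weakly to some $u\ne0$ with $E_\mu(u)\le0$.}
\end{equation}
Taking $\mu=0$, we see that on any weakly sequentially closed cone $Y$ containing no nonzero constant,
\begin{equation}\label{poin}
\|u\|^2\le C\int_\Om|\nabla u|^2\qquad(u\in Y).
\end{equation}

\begin{lem}\label{coer}
Let $\int_{\pO}b<0$. Then $\lambda_b>0$, and for each $\mu\in(0,\lambda_b)$ we have $E_\lambda(u)\ge c\|u\|^2$ for $u\in B_0^+$ and $0<\lambda\le\mu$. The same holds with $\lambda_a$ and $A_0^+$ if $\int_\Om a<0$.
\end{lem}

\begin{proof}
Inequality \eqref{poin} applies to $Y=B_0^+$. As $\int_\Om mu^2\le C\|u\|^2$, it gives $\lambda_b>0$. By the definition of $\lambda_b$, on this cone we have
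$$E_\lambda(u)\ge\Big(1-\frac\mu{\lambda_b}\Big)\int_\Om|\nabla u|^2\ge c\|u\|^2.$$
The proof for $A_0^+$ is identical.
\end{proof}

\begin{lem}\label{sep}
Suppose that the cone $Y=\{u\in A_0^+\cap B_0^+;\,S(u)\ge0\}$ contains no nonzero constant, as is the case if $\int_{\pO}b<0$ or $\int_\Om a<0$. Then $\lambda_s>0$, and for $0<\lambda<\lambda_s$,
$$E_\lambda(u)>0\quad\Longrightarrow\quad\max\{F_\lambda(u),G_\lambda(u)\}>0.$$
\end{lem}

\begin{proof}
Since $S(u)\le C\|u\|^2$, inequality \eqref{poin} gives $\lambda_s>0$. If the implication fails at $u$, then
$$0<E_\lambda(u)\le\lambda\,\frac{2B(u)}{q\sigma}\qquad\text{and}\qquad0<E_\lambda(u)\le\lambda\,\frac{2A(u)}{p\tau}.$$
Raise these inequalities to the powers $\sigma$ and $\tau$ and multiply them. By \eqref{S}, the result is $\int_\Om|\nabla u|^2\le\lambda S(u)$. Thus $u\in Y\setminus\{0\}$, so $u$ is not constant and $S(u)>0$. By homogeneity $\lambda_s\le\lambda$, a contradiction.
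\end{proof}

For a cone $Y$ and a fixed $\lambda>0$, consider the condition
$$E_\lambda(u)\ge c\|u\|^2\quad\text{and}\quad\max\{F_\lambda(u),G_\lambda(u)\}>0\qquad\text{for all }u\in Y\setminus\{0\}.\leqno{(H)}$$
By the two lemmas, $(H)$ holds on $B_0^+$ if $\int_{\pO}b<0$ and $\lambda<\min\{\lambda_b,\lambda_s\}$. It holds on $A_0^+$ if $\int_\Om a<0$ and $\lambda<\min\{\lambda_a,\lambda_s\}$.

Finally, we recall three standard facts about linear problems. Here $s'=s/(s-1)$.
\begin{itemize}
\item[(L1)] Let $2\le s<\infty$ and $w\in H^1(\Om)$. If $\left|\int_\Om\nabla w\nabla\psi\right|\le L\|\psi\|_{W^{1,s'}(\Om)}$ for all $\psi\in\mathcal C^1(\oO)$, then $\|w\|_{W^{1,s}(\Om)}\le C(L+\|w\|)$, with $C=C(\Om,s)$. This is the $L^s$ theory of the weak Neumann problem \cite{SS}.
\item[(L2)] If $f\in L^r(\Om)$ with $2\le r<\infty$, then the weak solution of $-\Delta w+w=f$ in $\Om$, $\dn{w}=0$ on $\pO$, belongs to $W^{2,r}(\Om)$ \cite[Theorem 2.4.2.7]{Gr}.
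\item[(L3)] Let $K\ge0$. A continuous non-negative $w\in H^1(\Om)$ satisfying $-\Delta w+Kw\ge0$ weakly in $\Om$ is either identically zero or strictly positive in $\Om$ \cite[Theorem 8.19]{GT}.
\end{itemize}

\section{Minimization in $B_0^+$}\label{sec3}

Set $M_\lambda=\max\{F_\lambda,I_\lambda\}$. Note that $M_\lambda=I_\lambda$ wherever $G_\lambda\ge0$.

\begin{prop}\label{p0}
Assume $b^+\not\equiv0$ and that $(H)$ holds on $B_0^+$. Then $M_\lambda$ attains its infimum over $B_0^+$ at some $u_{0,\lambda}\ge0$. This function solves $(P_\lambda)$, and $I_\lambda(u_{0,\lambda})<0$.
\end{prop}

\begin{proof}
The functional $M_\lambda$ is weakly lower semicontinuous. On the weakly sequentially closed set $B_0^+$ it satisfies $M_\lambda(u)\ge F_\lambda(u)\ge c\|u\|^2-C\|u\|^q$. Hence it has a minimizer $u$, which we may take non-negative. If $B(z)>0$, then $M_\lambda(tz)=-\frac\lambda qt^qB(z)+O(t^2)$ as $t\to0^+$, so $M_\lambda(u)<0$.

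In particular $u\neq0$ and $F_\lambda(u)<0$. By $(H)$, this forces $B(u)>0$ and $G_\lambda(u)>0$. These two inequalities persist in a neighbourhood of $u$ in $H^1(\Om)$. That neighbourhood lies in $B_0^+$, and on it $M_\lambda=I_\lambda$. Thus $u$ is a local minimizer of $I_\lambda$.
\end{proof}

\begin{lem}\label{l0}
Assume $b^+\not\equiv0$, $\int_{\pO}b<0$ and $0<\mu<\min\{\lambda_b,\lambda_s\}$. Then $c\le\|\lambda^{-\frac1{2-q}}u_{0,\lambda}\|\le C$ for $0<\lambda\le\mu$.
\end{lem}

\begin{proof}
Let $\varepsilon=\lambda^{\frac1{2-q}}$, so that $\lambda\varepsilon^q=\varepsilon^2$ and $\lambda\varepsilon^p\le C\varepsilon^2$. By Lemma \ref{coer}, for $v\in B_0^+$,
$$c\|v\|^2-C\|v\|^q\le\varepsilon^{-2}M_\lambda(\varepsilon v)\le C\|v\|^2+C\|v\|^p-\tfrac1qB(v).$$
Take for $v$ a small multiple of a function $z$ with $B(z)>0$. The right-hand side is then a number $-\eta<0$ independent of $\lambda$. By minimality, $w=u_{0,\lambda}/\varepsilon$ satisfies $c\|w\|^2-C\|w\|^q\le-\eta$, which gives both bounds.
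\end{proof}

\section{Minimization in $\{A=1\}$}\label{sec4}

On the open cone $\{A>0\}$, set $\Psi_\lambda(v)=\sup_{t>0}I_\lambda(tv)$.

\begin{prop}\label{p2}
Assume $a^+\not\equiv0$ and that $(H)$ holds on $A_0^+$. Then $(P_\lambda)$ has a solution $u_{2,\lambda}\ge0$ such that
\begin{equation}\label{lev}
I_\lambda(u_{2,\lambda})=\min_{A(v)>0}\Psi_\lambda(v)>0\qquad\text{and}\qquad0<\tau E_\lambda(u_{2,\lambda})<\lambda A(u_{2,\lambda}).
\end{equation}
\end{prop}

\begin{proof}
Let $A(v)>0$. Since $E_\lambda(v)>0$, we have $G_\lambda(tv)=0$ for some $t>0$. At this point $I_\lambda(tv)=F_\lambda(tv)>0$ by $(H)$. So $\Psi_\lambda(v)>0$, and the supremum is attained because $I_\lambda(tv)\to-\infty$ as $t\to\infty$. Write $\frac d{dt}I_\lambda(tv)=t^{q-1}g(t,v)$, where
\begin{align*}
g(t,v)&=t^{2-q}E_\lambda(v)-\lambda t^{p-q}A(v)-\lambda B(v),\\
\partial_tg(t,v)&=(p-q)\,t^{1-q}\left(\tau E_\lambda(v)-\lambda t^{p-2}A(v)\right).
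\end{align*}
Thus $g(\cdot,v)$ first increases and then decreases to $-\infty$, and it is positive somewhere. It therefore has exactly one zero $t(v)$ at which $\partial_tg<0$, and this is the only maximum point of $t\mapsto I_\lambda(tv)$. By the implicit function theorem, $t(\cdot)$ is of class $\mathcal C^1$. Differentiating $\Psi_\lambda(v)=I_\lambda(t(v)v)$ and using $\langle I_\lambda'(t(v)v),v\rangle=0$, we get
\begin{equation}\label{der}
\Psi_\lambda'(v)=t(v)\,I_\lambda'(t(v)v).
\end{equation}

The set $\{A=1\}$ is nonempty and weakly sequentially closed. On it $\Psi_\lambda$ is weakly lower semicontinuous, being a supremum of such functionals, and
$$\Psi_\lambda(v)\ge I_\lambda(v)\ge c\|v\|^2-C\|v\|^q-\lambda/p.$$
So $\Psi_\lambda$ has a minimizer $v\ge0$ in this set. As $\Psi_\lambda$ is constant along rays, $v$ minimizes it over the open set $\{A>0\}$. By \eqref{der}, $u_{2,\lambda}=t(v)v$ solves $(P_\lambda)$. The last inequality in \eqref{lev} says that $\partial_tg(t(v),v)<0$.
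\end{proof}

\begin{lem}\label{l2}
Assume $a^+\not\equiv0$, $\int_\Om a<0$ and $0<\mu<\min\{\lambda_a,\lambda_s\}$. Then $c\le\|\lambda^{\frac1{p-2}}u_{2,\lambda}\|\le C$ for $0<\lambda\le\mu$.
\end{lem}

\begin{proof}
Write $u=u_{2,\lambda}=Rw$ with $R=\lambda^{-\frac1{p-2}}$, so that $\lambda R^p=R^2$ and $\lambda R^q\le CR^2$. By Lemma \ref{coer} and \eqref{lev},
$$c\|w\|^2\le\tau E_\lambda(w)<A(w)\le C\|w\|^p,$$
which gives the lower bound. Since $\langle I_\lambda'(u),u\rangle=0$, we have
\begin{equation}\label{ar}
I_\lambda(u)=\left(\tfrac12-\tfrac1p\right)E_\lambda(u)-\lambda\left(\tfrac1q-\tfrac1p\right)B(u).
\end{equation}
Fix $z$ with $A(z)=1$. Then \eqref{ar} and \eqref{lev} give
$$c\|w\|^2-C\|w\|^q\le R^{-2}I_\lambda(u)\le R^{-2}\Psi_\lambda(Rz)\le\sup_{t>0}\Big(Ct^2+Ct^q-\frac{t^p}p\Big),$$
and the upper bound follows.
\end{proof}

\section{Proofs of the main results}\label{sec5}

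Problem $(P_\lambda)$, its two rescalings and the limit problems \eqref{w0} and \eqref{winf} all have the form
\begin{equation}\label{gen}
-\Delta w=\lambda mw+\alpha aw^{p-1}\ \text{ in }\Om,\qquad\dn{w}=\beta bw^{q-1}\ \text{ on }\pO,\qquad w\ge0,
\end{equation}
with real parameters $(\lambda,\alpha,\beta)$. The next lemma is the usual subcritical bootstrap.

\begin{lem}\label{comp}
Let $w_n$ solve \eqref{gen} with parameters $(\lambda_n,\alpha_n,\beta_n)\to(\lambda,\alpha,\beta)$, and let $(w_n)$ be bounded in $H^1(\Om)$. Then a subsequence converges in $H^1(\Om)\cap\mathcal C^\theta(\oO)$ to a solution of \eqref{gen}. In particular, every solution of \eqref{gen} lies in $\mathcal C^\theta(\oO)$.
\end{lem}

\begin{proof}
For $\psi\in\mathcal C^1(\oO)$, the equation gives
\begin{equation}\label{rhs}
\Big|\int_\Om\nabla w_n\nabla\psi\Big|\le C\int_\Om(1+w_n^{p-1})|\psi|+C\int_{\pO}(1+w_n)|\psi|.
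\end{equation}
Let $\kappa=\min\{\frac1N,\frac pN-\frac{p-2}2\}$, which is positive because $p$ is subcritical. Suppose that $(w_n)$ is bounded in $W^{1,r}(\Om)$ with $2\le r<N$, and define $s$ by $\frac1s=\frac1r-\kappa$. With the Sobolev and trace exponents $r^*=\frac{Nr}{N-r}$ and $r_*=\frac{(N-1)r}{N-r}$, we have
$$\frac{p-1}{r^*}+\frac1{(s')^*}=1+\kappa+\frac{p-2}r-\frac pN\le1,\qquad
\frac1{r_*}+\frac1{(s')_*}=\frac{N-2+N\kappa}{N-1}\le1.$$
By H\"older's inequality, the right-hand side of \eqref{rhs} is at most $C\|\psi\|_{W^{1,s'}(\Om)}$. So (L1) bounds $(w_n)$ in $W^{1,s}(\Om)$.

Starting from $r=2$, we reach some $r\ge N$ in finitely many steps. Then $(w_n)$ is bounded in $L^t(\Om)$ and $L^t(\pO)$ for all $t<\infty$. By \eqref{rhs} and (L1), it is bounded in $W^{1,s}(\Om)$ for all $s<\infty$. Hence a subsequence converges in $\mathcal C^\theta(\oO)$. Testing the equations for $w_n$ and $w_k$ with $w_n-w_k$ gives
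$$\int_\Om|\nabla(w_n-w_k)|^2\le C\max_{\oO}|w_n-w_k|.$$
The subsequence thus converges in $H^1(\Om)$ too, and its limit solves \eqref{gen}.
\end{proof}

\begin{prop}\label{pos}
Every nontrivial solution $w$ of \eqref{gen} is positive on $\oO$.
\end{prop}

\begin{proof}
By Lemma \ref{comp}, $w$ is continuous on $\oO$. So there is $K>0$ such that
\begin{equation}\label{super}
\int_\Om(\nabla w\nabla\psi+Kw\psi)\ge-K\int_{\pO}w^{q-1}\psi\qquad\text{for all }0\le\psi\in H^1(\Om).
\end{equation}
By (L3), $w>0$ in $\Om$. Let $d(x)=\operatorname{dist}(x,\pO)$. For small $\rho>0$, the function $d$ is of class $\mathcal C^2$ on the closure of the strip $U=\{x\in\Om;\,d(x)<\rho\}$, with $|\nabla d|=1$ there and $\dn{d}=-1$ on $\pO$ \cite[Lemma 14.16]{GT}. Choose, in this order:
\begin{itemize}
\item $k>0$ such that $k^2+k\Delta d\ge K$ in $U$;
\item $\varepsilon>0$ such that $\varepsilon e^{kd}<w$ on the compact set $\Om\setminus U$;
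\item $\delta\in(0,\varepsilon]$ such that $K\delta^{q-1}\le\varepsilon k$, which is possible because $q>1$.
\end{itemize}
The function $h=\delta+\varepsilon(e^{kd}-1)$ satisfies $\delta\le h\le\varepsilon e^{kd}$ on $\oO$. Moreover $\Delta h\ge Kh$ in $U$, while $h=\delta$ and $\dn{h}=-\varepsilon k$ on $\pO$. The function $\psi=(h-w)^+\in H^1(\Om)$ vanishes near $\Om\setminus U$, so Green's formula gives
$$\int_\Om(\nabla h\nabla\psi+Kh\psi)\le-\varepsilon k\int_{\pO}\psi.$$
At boundary points where $\psi>0$ we have $w<\delta$. Subtracting \eqref{super}, we obtain
$$\int_\Om\left(|\nabla\psi|^2+K\psi^2\right)\le\left(K\delta^{q-1}-\varepsilon k\right)\int_{\pO}\psi\le0.$$
Hence $\psi=0$, that is, $w\ge h\ge\delta$ on $\oO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The thresholds are positive by Lemmas \ref{coer} and \ref{sep}. Propositions \ref{p0} and \ref{p2} provide nontrivial solutions $u_{0,\lambda},u_{2,\lambda}\ge0$ on the stated intervals, and these are positive by Proposition \ref{pos}.

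The functions $\lambda^{-\frac1{2-q}}u_{0,\lambda}$ and $\lambda^{\frac1{p-2}}u_{2,\lambda}$ solve \eqref{gen} with parameters
$$\big(\lambda,\lambda^{1/\tau},1\big)\qquad\text{and}\qquad\big(\lambda,1,\lambda^{1/\sigma}\big),$$
respectively. By Lemmas \ref{l0} and \ref{l2}, their $H^1$ norms stay between two positive constants as $\lambda\to0^+$. Given $\lambda_n\to0^+$, Lemma \ref{comp} yields subsequences converging in $H^1(\Om)\cap\mathcal C^\theta(\oO)$ to nontrivial solutions $w_0$ of \eqref{w0} and $w_\infty$ of \eqref{winf}. Both are positive by Proposition \ref{pos}, and $w_\infty\in W^{2,r}(\Om)$ for all $r<\infty$ by (L2).

Along these subsequences $u_{0,\lambda_n}\to0$ in $\mathcal C^\theta(\oO)$ and $\min_{\oO}u_{2,\lambda_n}\to\infty$. Since $(\lambda_n)$ was arbitrary, both limits hold as $\lambda\to0^+$.
\end{proof}

\subsection{Solutions converging to constants}

\begin{proof}[Proof of Theorem \ref{t2}]
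For a constant $t\ge0$ we have $I_\lambda(t)=\lambda\gamma(t)$, where $\gamma(0)=0$ and $\gamma'(t)=-t^{q-1}\varphi(t)$. By the weighted arithmetic--geometric mean inequality,
$$\min_{t>0}\frac{2\gamma(t)}{t^2}=C_{pq}^{-\sigma}\Big|\int_{\pO}b\Big|^\sigma\Big|\int_\Om a\Big|^\tau-\int_\Om m,$$
and this is negative by \eqref{K1}. So $\varphi$ is positive somewhere. As $\varphi(0)<0$ and $\varphi$ first increases and then decreases to $-\infty$, it has exactly two positive zeros $c_1<c_2$. They satisfy
\begin{equation}\label{sg}
\gamma(c_1)>0>\gamma(c_2),\qquad\varphi'(c_1)>0>\varphi'(c_2).
\end{equation}

Suppose that $\lambda_n\to0^+$ and that $u_n\ge0$ solves $(P_{\lambda_n})$, with $c\le\|u_n\|\le C$. By Lemma \ref{comp}, a subsequence converges in $\mathcal C^\theta(\oO)$ to a constant $t>0$. Testing the equation with $1$ gives $\varphi(t)=0$. Dropping the gradient term from $I_{\lambda_n}$ shows that $\gamma(t)\le0$ if $I_{\lambda_n}(u_n)<0$ for all $n$. Given Proposition \ref{pos}, it remains to construct solutions with such bounds and to decide which zero $t$ is.

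(1) Let $0<\lambda\le\mu<\min\{\lambda_a,\lambda_b\}$. By Lemma \ref{coer}, $A$ and $B$ are negative on $\{E_\mu\le0\}\setminus\{0\}$. By \eqref{wk}, we even have $A(u)\le-c\|u\|^p$ on this set. The weakly closed cone $\{E_\lambda\le0\}$ contains the constants and is contained in $\{E_\mu\le0\}$. On it,
$$I_\lambda(u)\ge\tfrac12E_\lambda(u)+c\lambda\|u\|^p\ge\lambda\left(c\|u\|^p-C\|u\|^2\right).$$
So $I_\lambda$ has a minimizer $u_{1,\lambda}\ge0$ in this cone, and $I_\lambda(u_{1,\lambda})\le\lambda\gamma(c_2)<0$. The first inequality displayed gives $E_\lambda(u_{1,\lambda})<0$, so $u_{1,\lambda}$ is an interior point and solves $(P_\lambda)$. The second gives $c\le\|u_{1,\lambda}\|\le C$. Every limit $t$ has $\gamma(t)\le0$, so $t=c_2$.

(2) Change the signs of $\lambda,m,a,b$. This preserves the problem and reverses the inequalities \eqref{sg}. Now $\int_\Om m<0$, $A(1)>0$, $B(1)>0$ and, by \eqref{K1}, $S(1)<0$. So Lemma \ref{sep} applies. The proof of Lemma \ref{coer}, applied to the cone $\{\int_\Om mu^2\ge0\}$, shows that $\lambda_1(m)>0$.

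Let $0<\lambda\le\mu<\min\{\lambda_1(m),\lambda_s\}$. The same proof shows that $E_\mu>0$ at the nonzero points of that cone, and clearly $E_\mu>0$ outside it. By \eqref{wk}, $E_\mu$ is coercive on $H^1(\Om)$, whence
$$E_\lambda(u)\ge\tfrac\lambda\mu E_\mu(u)\ge c\lambda\|u\|^2.$$
Thus $(H)$ holds on $H^1(\Om)$. Propositions \ref{p0} and \ref{p2} give solutions $u_{0,\lambda}$ and $u_{2,\lambda}$, with energies of opposite signs.

For a small constant $t_0>0$, the number $M_\lambda(t_0)/\lambda$ is negative and independent of $\lambda$. It bounds $c\|u_{0,\lambda}\|^2-C\|u_{0,\lambda}\|^q$ from above, so $c\le\|u_{0,\lambda}\|\le C$. Every limit $t$ of $u_{0,\lambda}$ has $\gamma(t)\le0$, so $t=c_1$.

For $u=u_{2,\lambda}$, relations \eqref{lev} and \eqref{ar} give
$$c\|u\|^2-C\|u\|^q\le\frac{\Psi_\lambda(1)}\lambda=\sup\gamma<\infty,\qquad c\|u\|^2\le\frac\tau\lambda E_\lambda(u)<A(u)\le C\|u\|^p.$$
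Hence $c\le\|u\|\le C$. Also $-\tau\int_\Om mu^2<A(u)$, so every limit $t$ satisfies $\varphi'(t)\ge0$, and $t=c_2$. These two solutions are the required $v_{1,-\lambda}$ and $v_{2,-\lambda}$.
\end{proof}

\end{document}
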